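# Positive Streamer Propagation as a Selection Problem: The Selected Planar Front Is Not the Slowest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive streamer fronts advance against the electron drift. Ebert, van Saarloos and Caroli stated that no planar front with nonnegative densities is slower than the steep "nonlinear" front, and conjectured that localized seeds select the slowest such front. We prove that both statements fail when the electron diffusion coefficient $D$ is small. The steep front is unique and has a velocity of order $D$, whereas the minimal velocity is exponentially small in $D^{-1/3}$. Every compactly supported seed generates a global solution whose positive side advances at a speed of order $D$, and the steep front is the only front it can approach.

---

An ionized spot in a strong electric field emits two fronts. The negative one runs with the electron drift. The positive one runs against it, and without photoionization only diffusion supplies it with electrons.

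Ebert, van Saarloos and Caroli [1,2] recognized both as fronts invading an unstable state. They stated that fronts with nonnegative densities obey $v\ge\max(v^*,v^\dagger)$, where $v^*$ is the linear spreading velocity and $v^\dagger$ the velocity of the fastest strongly heteroclinic front. They conjectured that localized data converge to the slowest admissible front. For positive fronts they found $v^\dagger\propto D$ from a formal limit and numerically.

Later work on planar fronts has mostly treated negative polarity [3,4] or added photoionization [5]. Recent selection theorems for other systems [6,7] concern data close to a spectrally stable front. We know of no rigorous theory of the positive front, and we establish the following.

*(i)* The velocity bound of [1] is false. We determine the true minimal velocity up to a power of $D$, and construct slower fronts at the parameter values simulated in [1].

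*(ii)* For small $D$ there is exactly one strongly heteroclinic front. A scalar radial problem gives its velocity to leading order.

*(iii)* Seeds of any size produce a positive front whose speed lies between two constant multiples of $D$, although $v^*<0$. The slow fronts are never selected.

In [2] the selected front is also described as the *steepest* physical and stable one. Our results support that description and show that "steepest" and "slowest" differ.

We use the dimensionless equations of [1] for the electron density $\sigma$, the ion density $\rho$ and the field $E$:

$$
\partial_\tau E=-\sigma E-D\,\partial_x\sigma,\qquad \partial_\tau\rho=\sigma f(E),\qquad \partial_xE=\rho-\sigma .\tag{1}
$$

Here $f=|E|\alpha$ and $\alpha=e^{-1/|E|}$. The field far ahead is $E^+=a>0$. Put $A(E)=\int_0^E\alpha$, and note that $\alpha\le |E|/e$ and $|f_E|\le1$. With $y=x/D$, $t=\tau$, $s=D\sigma$ and $r=D\rho$,

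$$
DE_t=-sE-s_y,\qquad r_t=sf(E),\qquad E_y=r-s .\tag{2}
$$

A *front* of velocity $v=Dc$ is a solution depending on $y-ct$, with $s,r\ge0$, such that $(s,E,p)$, where $p=E'$, tends to $(k,0,0)$ with $k>0$ at $-\infty$ and to $(0,a,0)$ at $+\infty$. These are the physically admissible fronts of [1], with $\sigma^-=k/D$. For fronts we assume $D\alpha(a)\le a/8$. This holds for every $a$ if $D\le1/3$, and it implies $v^*=-a+2\sqrt{Df(a)}<0$.

*(a)* We begin with the phase space. Since $s\ge0$ solves a linear second order equation, $s>0$. From $cr'=-sf$ we get $c>0$ and $r>0$. The front equations are

$$
E'=p,\qquad s'=vp-sE,\qquad p'=-vp+sE-sf/c .\tag{3}
$$

A negative minimum of $E$ would have $p'<0$, and $E=p=0$ is an equilibrium. Hence $E>0$.

At $+\infty$ the densities decay like $e^{-\lambda_\pm y}$, where

$$
\lambda_\pm^2-(v+a)\lambda_\pm+Df(a)=0,\qquad \lambda_-<a/4,\quad \lambda_+>a/2 .\tag{4}
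$$

We call the front *flat* if the rate is $\lambda_-$ and *steep* if it is $\lambda_+$. Steep fronts are the nonlinear fronts of [1].

Let $w=s/r$ and $u=\alpha(E)w/c$. Then

$$
p=r(1-w),\qquad r'=-Eur,\qquad w'=v(1-w)-Ew(1-u),\tag{5}
$$

and $u\to\lambda_\pm/a$ at $+\infty$. Substituting $sE=vp-s'$ into $cr'=-\alpha sE$ gives

$$
K'=-\alpha_E\,ps/c,\qquad K:=r(1-u)+DA(E).\tag{6}
$$

This is the local form of the relation between $\sigma^-$ and $A(a)$ used in [1,8].

*(b)* For a scalar equation, only one orbit leaves the rear state towards the invaded state at each velocity. Here the rear states form a line, which allows a further branch of fronts. Let $v_{\min}$ be the infimum of all front velocities.

**Theorem 1.** *For $D<1/9$ there is a flat front for every*

$$
v\ \ge\ \exp\Big[-\tfrac32\Big(\frac{1-3\sqrt D}{DA(a)}\Big)^{1/3}\Big].
$$

*For fixed $a$ and $D\to0$,*

$$
\ln v_{\min}=-\tfrac32\,(DA(a))^{-1/3}+O(|\ln D|).\tag{7}
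$$

*For $D=0.1$ and $a=1$ there is a flat front with $\sigma^-<0.3$ for every $v\ge0.008$.*

At these last values, [1] reports $v^\dagger=0.0146$ and $\sigma^-=6.23$ for the supposedly slowest front.

The existence statements rest on a shooting lemma. Write $\bar\alpha(k)=\int_0^\infty e^{-z}\alpha(\sqrt{2kz})\,dz$.

**Lemma.** *Let $k_1>0$, and let $H\in C^1[0,a]$ be nondecreasing, with $H\ge2\alpha$ and $H(0)<c$. Suppose that*

$$
E\Big(1-\frac\alpha H\Big)>\Big(1-\frac cH\Big)\Big(DH+k_1\frac{H_E}{H}\Big)\quad\text{wherever }H\ge c,\tag{8}
$$

$$
k_1\big[1-\bar\alpha(k_1)/c-2Df_E(a)\big]>DA(a).\tag{9}
$$

*Then a flat front of velocity $Dc$ exists, with $k<k_1$.*

*Proof.* For $0<k\le k_1$, exactly one orbit leaves $(k,0,0)$ into $E,p>0$, and it depends continuously on $k$. Follow it while $E\le a$.

We claim that $w<1$ and $wH<c$ throughout. Both hold initially. At a first point with $w=1$ we would have $u\le1/2$, hence $w'<0$, which is impossible. At a first point with $wH=c$ and $w<1$, (5) and $r\le k_1$ give

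$$
(\ln wH)'\le(1-w)(DH+k_1H_E/H)-E(1-\alpha/H)<0,
$$

which is also impossible. By (5), $w$ and $r$ stay positive. So $p>0$ and $u<1/2$, the function $K$ decreases from $k$, and $DA(E)\le K$.

If the orbit never reaches $E=a$, then $E$ increases to some $E_\infty\le a$. Both $p$ and $s$ are then integrable at $+\infty$, the latter because $cr'=-sf$. Hence the monotone function $r=p+s$ tends to zero, and $K\to DA(E_\infty)$.

Since $p\le k$, we have $ds/dE\le v-sE/k$. Integration gives $s\le ke^{-E^2/2k}+2vk/E$. Using $\int_0^a\alpha_E\,dE/E=f_E(a)$ in (6),

$$
K\ge k\big[1-\bar\alpha(k)/c-2Df_E(a)\big].
$$

By (9), the orbit with $k=k_1$ therefore reaches $E=a$.

The set of $k$ whose orbit reaches $a$ is open, because $p>0$ there. The set with $E_\infty<a$ is open too, because it is characterized by $K<DA(a)$ at some point. It contains all $k<DA(a)$. Some $k$ thus lies in neither set and yields a front. This front is flat because $u<1/2$. ∎

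*Proof of Theorem 1.* Set

$$
\delta=\sqrt D,\qquad \kappa=\frac{DA(a)}{1-3\delta},\qquad k_1=(1-2\delta)\kappa,\qquad \epsilon=e^{-\frac32\kappa^{-1/3}},
$$

and let $c\ge\epsilon/D$. Define $h=\epsilon e^{E^2/2\kappa}$ for $E\le\kappa^{1/3}$ and $h=\alpha$ otherwise. Then $h\in C^1$, $\alpha\le h\le\epsilon e^{E^2/2\kappa}$, and $h_E/h\le E/\kappa$. Take $H=h/\delta$.

Where $H\ge c$ we have $h>3\epsilon$, so $E^2>\kappa$. Since $h/E$ increases between $\sqrt\kappa$ and $\kappa^{1/3}$, it follows that $h\le E/e$ there. The right side of (8) is thus at most $(\delta/e+1-2\delta)E$, while the left side is at least $(1-\delta)E$.

Also $\bar\alpha(k_1)\le\epsilon/2\delta$, so (9) follows from $(1-2\delta)(1-\delta/2-2\delta^2)>1-3\delta$. This proves the first statement and the upper bound in (7).

For $D=0.1$, $a=1$ and $c\ge0.08$, take $k_1=0.03$ and $H=2\alpha$. With $L=\ln25$ we have $1-c/H\le\min(1,L-1/E)$, and $(L-1/E)E^{-3}\le27L^4/256$. The right side of (8) is therefore at most

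$$
\big(0.2/e+0.03\cdot27L^4/256\big)E<0.42\,E<E/2 .
$$

From $\alpha\le(3E/e)^3$ we get $\bar\alpha(k_1)\le(3/e)^3(0.06)^{3/2}\Gamma(5/2)<0.0263$. The left side of (9) then exceeds $0.0157$, whereas $DA(1)<0.015$.

For the lower bound, consider any front with $c<\alpha(a)$. By (4), $\lambda_\pm<a$, so $u$ and $w$ have limits below $1$. Let $(y_1,\infty)$, with $y_1\ge-\infty$, be the maximal final interval on which $p>0$. At its left end $w\to1$ and $E\to E_1\ge0$.

On this interval $u<1$, because by (5) $u$ would keep increasing once it reached $1$. In particular $\alpha(E_1)\le c$. By (5),

$$
\frac{d}{dE}(w-1-\ln w)=-\frac{w'}{wr}\le\frac Er .
$$

Since $r$ decreases and $w<c/\alpha$, we obtain

$$
\ln c\ \ge\ -1-\frac1E-\frac{E^2}{2r(E)}\qquad(E_1<E<a).\tag{10}
$$

As $K$ decreases to $DA(a)$, we have $r(E)\ge D[A(a)-A(E)]$. With this value inserted, (10) holds trivially also when $E\le E_1$ or $c\ge\alpha(a)$. Choosing $E=(DA(a))^{1/3}$ gives

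$$
\ln v\ge\ln D-1-\tfrac32(DA(a))^{-1/3}-o(1). \qquad ∎
$$

*(c)* We turn to steep fronts. Regard $\alpha$ as a function of $Z=E^2/2$, extended by zero to $Z\le0$. Consider the regular solution of

$$
(\theta Z_\theta)_\theta+\alpha(Z)-c=0,\qquad Z(0)=a^2/2 .\tag{11}
$$

With $\theta=R^2/4$, this is the radial equation $\Delta Z+\alpha(Z)=c$ in the plane.

**Theorem 2.** *There is exactly one $c^\dagger\in(0,\alpha(a))$ for which the solution of (11) decreases to zero and arrives with zero slope, at a point $\theta^\dagger$. There is $D_0(a)>0$ such that for $D<D_0$ exactly one steep front exists, up to translation. It satisfies*

$$
v^\dagger=c^\dagger D+O(D^2),\qquad \sigma^-=c^\dagger\theta^\dagger/D+O(1).
$$

Theorems 1 and 2 together disprove the bound $v\ge v^\dagger$ for every $a$ and all small $D$.

*Proof. A priori bounds.* If $c\ge1$, then $p'>0$ wherever $p=0$, so $p>0$ and $w<1$ everywhere. But a steep front would have $w\to c\lambda_+/f(a)>1$. Hence $c<1$.

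Suppose next that $c<\alpha(a/2)$, so that $E_1<a/2$ in (b). Put $w_0=c/2\alpha(a)$. Where $w=w_0$ and $a/2\le E<a$, (5) gives $w'/w<2D\alpha(a)-E/2\le0$. The limit of $w$ on a steep front exceeds $w_0$, so $w>w_0$ on this part of the final interval. There $-dr/dE\ge Eu\ge f(E)/2\alpha(a)$. This bounds $r(a/2)$ below independently of $D$, and (10) gives $c\ge c_1(a)>0$.

*The limit problem.* Treat $c$ and $v$ as independent parameters in (3). Let $S(c,v)$ be the branch with $s>0$ of the strong stable manifold of $(0,a,0)$. It depends smoothly on $(c,v)$, including at $v=0$ [9]. For $v=0$ and $E>0$, setting $s=c\theta$ turns it into (11), with

$$
p=-\theta Z_\theta,\qquad p_\theta=g:=\alpha-c .
$$

For all $v$, and while $E>0$,

$$
W:=\frac{p^2}{2s}+\int_0^E\Big(\frac{f(z)}c-z\Big)dz
\quad\text{satisfies}\quad
W'=\frac{p^2}{2s}\Big(E-2v-\frac{vp}{s}\Big).\tag{12}
$$

Let $0<c<\alpha(a)$. While $p>0$, the function $g$ is nonincreasing. It cannot stay nonnegative, since then $Z\to-\infty$. So $p$ has a first zero $\theta_1$, with $g(\theta_1)<0$, and $Z_{\min}(c)=Z(\theta_1)$ is smooth in $c$.

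For $c$ near $\alpha(a)$, $W$ starts negative and decreases with $\theta$, so $Z_{\min}>0$. On the other hand, $Z\ge a^2/4$ for $\theta\le\theta_0=a^2/4\alpha(a)$. Beyond $\theta_0$ we therefore have $p\ge p_0-c\theta$, with $p_0>0$ independent of $c$. Hence $Z_{\min}\to-\infty$ as $c\to0$.

We show that $dZ_{\min}/dc>0$, using the linearized equation in the manner of Coffman and Kwong [10]. Let $U=\partial_cZ$. Then

$$
(\theta U_\theta)_\theta+\alpha_ZU=1,\qquad(\theta p_\theta)_\theta+\alpha_Zp=g .
$$

For $\Omega=\theta(pU_\theta-Up_\theta)$ and $\nu=1-gU/p$ this gives

$$
\Omega_\theta=p\nu,\qquad \Big(\frac Up\Big)_\theta=\frac{\Omega}{\theta p^2},\qquad
\nu_\theta=\frac{\alpha_ZU}{\theta}-\frac{g\Omega}{\theta p^2}.
$$

Near $\theta=0$ we have $U/p\to1/g_0$, where $g_0=g(0)$, and $\nu=\frac34\alpha_Z\theta+O(\theta^2)>0$.

Suppose $\nu$ has a first zero $\theta_2<\theta_1$. On $(0,\theta_2]$ we then have $U/p\ge1/g_0$, hence $g>0$ and $\nu\le1-g/g_0$. The function

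$$
\beta=\alpha_Z/g=E^{-3}\alpha/(\alpha-c)
$$

increases with $\theta$. Also $dg/dp=-\beta p/\theta\ge-\beta g_0$, so $g_0-g\le g_0\beta p$. Consequently, at $\theta_2$,

$$
\Omega=\int \frac{p\nu}{g}\,dp\le\frac{p^2}{2}\Big(\frac1g-\frac1{g_0}\Big)\le\frac{\beta p^3}{2g},
\qquad
\nu_\theta=\frac{\beta p}{\theta}-\frac{g\Omega}{\theta p^2}>0 .
$$

This is impossible at a first zero. Thus $0<\Omega(\theta_1)=-\theta_1g(\theta_1)U(\theta_1)$, and $dZ_{\min}/dc=U(\theta_1)>0$. So $Z_{\min}$ has a unique zero $c^\dagger$, and it is simple.

*Existence.* The orbit $S(c^\dagger,0)$ comes from $(c^\dagger\theta^\dagger,0,0)$. Near this point the line $E=p=0$ is normally hyperbolic. Its unstable manifold meets a section $E=e_0$, with $e_0$ small, in a curve $p=P(s;c,v)$ that is smooth in all variables [9]. Let $d(c,v)$ be the value of $p-P$ where $S(c,v)$ meets the section.

For $v=0$, the minimum of $Z$ along the continuation by (11) is a smooth function on the section, and it vanishes on that curve. So $Z_{\min}(c)$ is a smooth multiple of $d(c,0)$, and $\partial_cd(c^\dagger,0)\ne0$. The implicit function theorem solves $d(c,Dc)=0$ uniquely near $c^\dagger$, with $c(D)=c^\dagger+O(D)$. The resulting orbit has $s,p>0$, so it is a steep front, with the stated $\sigma^-$.

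*Uniqueness.* In the region $\{E>0,\ W<-\eta,\ s>\eta\}$ we have $E^2>2\eta$ and $|p|/s<E/\sqrt\eta$. For small $v$, therefore, $s'<0$ and $W'\ge0$ there, and the region is backward invariant. No front meets it, since $W\to0$ at $-\infty$ along a front.

Suppose there were steep fronts with $D_n\to0$ and $c_n\ne c(D_n)$. We may assume $c_n\to c\in[c_1,1]$. There are three cases.

- If $c>c^\dagger$, then $S(c,0)$ has a point with $W<0$. It lies near $(0,a,0)$ if $c\ge\alpha(a)$, and at $\theta_1$ otherwise. The fronts then meet the forbidden region.
- If $c<c^\dagger$, then $S(c,0)$ crosses $E=0$ transversally. So do the fronts, contrary to $E>0$.
- If $c=c^\dagger$, the fronts, followed backwards, come arbitrarily close to the line $E=p=0$, with $d\ne0$. By normal hyperbolicity they leave a fixed neighborhood of it near its stable manifold for $v=0$. On one side of that manifold $E<0$. On the other $W<0$, by (12).

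Each case is a contradiction. ∎

*(d)* We now consider the initial value problem. A *seed* is a smooth initial state with $E=a$ and $\sigma=\rho\ge0$, not identically zero, compactly supported in $x<0$. Define the front position by $\int_{x_f(\tau)}^\infty\rho\,dx=a/2$.

**Theorem 3.** *For every $D>0$, each seed generates a smooth solution for all time. If $D\le a/8$, then*

$$
2^{-23}e^{-38/a}\,D\ \le\ \liminf_{\tau\to\infty}\frac{x_f}{\tau}\ \le\ \limsup_{\tau\to\infty}\frac{x_f}{\tau}\ \le\ 5D.\tag{13}
$$

*Moreover, any front that is a locally uniform limit of profiles $(\sigma,\rho,E)(\cdot+x_n,\tau_n)$ with $x_n\ge0$ is steep. If also $D<D_0$, it is the front of Theorem 2.*

The constants in (13) are crude, but they do not depend on $D$. For small $D$, every seed thus outruns $v_{\min}$ by a factor exponentially large in $D^{-1/3}$.

*Proof.* Contraction in $L^1\cap L^\infty$ gives a smooth local solution, with $s,r>0$ for $t>0$. The density solves $Ds_t=(s_y+Es)_y+Dfs$. As long as $E$ is bounded, linear theory continues the solution and gives Gaussian tails [11].

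Put $M=\int_y^\infty s$, $N=\int_y^\infty r$ and $m(t)=M(-\infty,t)=N(-\infty,t)$. Then

$$
E=a+M-N,\qquad N_t=Q:=\int_y^\infty sf,\qquad DM_t=M_{yy}+EM_y+DQ .\tag{14}
$$

Write $X=x_f/D$. Both $N$ and $X$ are nondecreasing in $t$.

*Upper bound.* We use a barrier that is infinite at its boundary, as in the Keller–Osserman method [12]. For $y>5t$ let

$$
n=(e^{a(y-5t)}-1)^{-1},\qquad \bar M=4an,\qquad \bar N=2an .
$$

Initially $M<\bar M$ and $N<\bar N$. A first contact must occur at a finite point, because of the Gaussian tails. To the right of that point, $f(E)\le a+\max(M,2an)$, with $n$ evaluated at the contact point. Integrating with respect to $M$,

$$
Q\le a\bar M+\tfrac58\bar M^2<10a^2n(1+n)=\bar N_t .
$$

This excludes contact of $N$. At a contact of $M$ we have $E\ge a(1+2n)$ and $\bar M_{yy}=-a(1+2n)\bar M_y$. Hence $M_t\le Q<\bar M_t$, which is also impossible. So $X\le5t+(\ln5)/a$.

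If the far field is $-a$, the same computation works with speed $5+2a/D$ in place of $5$. By reflection, this bounds the charges on the far left.

*Global existence.* Suppose the solution ends at $T<\infty$. For large $R$, the barriers bound $E$ and the charges in $|y|\ge R-1$ up to time $T$. The local boundedness, Hölder, Harnack and Schauder estimates [11] then bound $r$, $s$, $1/s$, $s_y$ and $s_{yy}$ at $y=\pm R$ on $[T/2,T)$.

Let a dot denote $D\partial_t$, and put $F=Df$, $p=E_y$, $\chi=E+s_y/s$ and $\psi=\dot s/s$. Then

$$
\dot E=-s\chi,\qquad \psi=\chi_y+\chi(\chi-E)+F,\qquad \dot\chi=\psi_y-s\chi .
$$

The function $\Pi=r\ln(r/s)-r+s$ satisfies $\Pi\ge p^2/[2(r+s)]$ and

$$
\dot\Pi=sF\ln(r/s)-p\psi\le pF-p\psi .
$$

Integrate over $[-R,R]$. Up to bounded boundary terms,

$$
D\frac{d}{dt}\int\Big(\Pi+\frac{E^2}{2}-E\chi\Big)\le\int s\chi^2,
$$

$$
D\frac{d}{dt}\int\frac{\chi^2}{2}=-\int\chi_y^2-\frac12\int(r+s)\chi^2+\int F_E\,p\chi .
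$$

Add four times the second relation to the first, and use $4|F_Ep\chi|\le(r+s)\chi^2+8D^2\Pi$. This gives

$$
D\mathcal E_t\le8D^2\mathcal E+C,\qquad
\mathcal E=\int\Big[\Pi+\tfrac12(\partial_y\ln s)^2+\tfrac32\chi^2\Big].
$$

So $\mathcal E$ is bounded, and hence so is $s$ on $[-R,R]$. Then $m$ is bounded, as is $|E|\le a+m$, and the solution continues past $T$.

*Steepness.* From now on $D\le a/8$. That fronts inherit steepness from their initial data is an idea of [13]. We need a version that is uniform in time.

Fix $t$, and consider the half-line of points $y\ge0$ with $N(y,t)\le a/2$. On it, $E\ge a/2$ at all earlier times. Define

$$
\Sigma=\int_0^ts\,dt',\quad J=\int_0^tsE\,dt',\quad I=\int_y^\infty J,\quad V=\int_y^\infty I .
$$

Then $\Sigma\le2J/a$ and $e^{-2/a}I\le N\le I$. Integrating the first equation of (2) in $t$ and in $y$ gives

$$
I=\Sigma+D\int_y^\infty(N-M)\le\frac2aJ+\frac a8V .
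$$

This says that $e^{ay/4}V$ is convex. It tends to zero, so it is nonincreasing, and $V\le4I/a$. Substituting back gives $-I_y=J\ge aI/4$. Hence

$$
N(y',t)\le e^{2/a}e^{-a(y'-y)/4}N(y,t)\qquad(y'\ge y).\tag{15}
$$

Define $\ell$ by $a\ell=8/a+4\ln2$. For all $y\ge0$ and all $t$,

$$
\int_y^{y+\ell}r\ \ge\ \tfrac12\min\{N(y,t),\,a/2\}.\tag{16}
$$

Indeed, if $N(y,t)\le a/2$, this follows from (15). Otherwise, apply (15) at the earlier time when $N=a/2$, and use $r_t\ge0$.

Now suppose the translated profiles converge to a front. Choose a point so far ahead in that front that its ion charge on the next interval of length $\ell$ is less than $a/4$. By (16), $N<a/2$ at the corresponding points for large $n$. Passing to the limit in (15), the front decays at a rate of at least $a/4>\lambda_-$. It is therefore steep.

*Lower bound.* We use two consequences of (14). First,

$$
N_t\ge f(a/2)\,M\qquad\text{wherever }N\le a/2 .\tag{17}
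$$

Second, let $\underline M\le\mu$ be bounded and nonincreasing in $y$, with

$$
D\underline M_t\le\underline M_{yy}+(a+\mu-N)\,\underline M_y .\tag{18}
$$

Where $M<\underline M$ we have $E\le a+\mu-N$. So by the maximum principle, $\underline M\le M$ on a line or half-line, provided this holds initially and at the endpoint. We apply this three times.

*Step 1: the front starts.* If $m\le a$ for all time, then $E\ge M$, so $m_t\ge\int_0^{m(0)}f>0$, which is a contradiction. Thus $N(y_1,t_1)\ge a+2\mu$ for some $y_1$ and some $t_1,\mu>0$.

Choose a smooth $B\ge-\mu$ that equals $-\mu$ for $y\le y_1-1$ and $a+\mu$ for $y\ge y_1$. For any $y_2$ and small $\eta>0$, the function

$$
\underline M=\eta\int_y^{y_2}\exp\Big(-\int_0^{z}B\Big)dz
$$

satisfies (18) for $t\ge t_1$ and lies below $M(\cdot,t_1)$. So $\inf_{t\ge t_1}M(y,t)>0$ for each $y$. By (17), $X\to\infty$. By (16), $N(y,t)\to\infty$ for each $y$.

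*Step 2: electrons accumulate.* Take $\mu=a/4$. Choose $t_2$ and $y_2$ with $N(\ell+1,t_2)\ge a+\mu+1$ and $M(y_2,t_2)\ge\mu$. On $y\le\ell+1$, the function

$$
\underline M=\mu\big[1-e^{y-\ell-1}-e^{(y-y_2)/2-(t-t_2)/4D}\big]
$$

solves $D\underline M_t=\underline M_{yy}-\underline M_y$, and so satisfies (18). It lies below $M$ at $t=t_2$ and at $y=\ell+1$. Hence there is $t_3$ such that $M(\ell,t)\ge a/8$ and $X(t)>\ell$ for all $t\ge t_3$.

*Step 3: the front keeps moving.* Take $\mu=a/8$, $c=2^{-23}e^{-38/a}$ and $\xi=y-c(t-t_3)$. Suppose that $X(t)=c(t-t_3)$ for the first time at $t=t_4$.

On $[t_3,t_4]$, repeated use of (16) gives $N\ge-a\xi/4\ell$ for all $y\ge0$. Therefore

$$
a+\mu+Dc-N\le a(\xi+5\ell)/4\ell ,
$$

and (18) is satisfied on $y\ge0$ by

$$
\underline M(\xi)=\mu\sqrt{\frac{a}{8\pi\ell}}\int_\xi^\ell e^{-a(z+5\ell)^2/8\ell}\,dz\ \le\ \mu .
$$

Step 2 supplies the initial and boundary inequalities, so $M\ge\underline M$. Moreover,

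$$
\int_0^\ell\underline M\,d\xi\ \ge\ \frac{(a\ell)^{3/2}}{16\sqrt{8\pi}}\,e^{-9a\ell/2}\ >\ 2^{-23}e^{-36/a}.
$$

At the fixed point $y=X(t_4)>\ell$, the variable $\xi$ sweeps through $[0,\ell]$ while $N\le a/2$. So (17) gives

$$
N(X(t_4),t_4)\ge\frac{f(a/2)}{c}\int_0^\ell\underline M\,d\xi>\frac a2 ,
$$

which contradicts the definition of $X$. Hence $X(t)>c(t-t_3)$ for all $t\ge t_3$. ∎

To summarize, positivity of the densities does not single out the positive streamer front. For small $D$ it permits velocities down to the exponentially small value (7). A localized seed instead advances at a speed of order $D$, and by (16) it leaves behind a mean ion density of at least order $1/D$. The only uniformly translating front it can approach is the unique steep one.

We have not proved that the profile converges. A persistent oscillation of the speed within the bounds (13) is not excluded, and the threshold $D_0$ is not explicit.

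---

[1] U. Ebert, W. van Saarloos and C. Caroli, Phys. Rev. Lett. **77**, 4178 (1996).

[2] U. Ebert, W. van Saarloos and C. Caroli, Phys. Rev. E **55**, 1530 (1997).

[3] M. Arrayás and U. Ebert, Phys. Rev. E **69**, 036214 (2004).

[4] G. Derks, U. Ebert and B. Meulenbroek, J. Nonlinear Sci. **18**, 551 (2008).

[5] M. Arrayás, M. A. Fontelos and J. L. Trueba, arXiv:physics/0608147.

[6] M. Avery and A. Scheel, Commun. Amer. Math. Soc. **2**, 172 (2022).

[7] M. Avery, P. Carter and B. de Rijk, arXiv:2603.24851.

[8] C. Li, W. J. M. Brok, U. Ebert and J. J. A. M. van der Mullen, J. Appl. Phys. **101**, 123305 (2007).

[9] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[10] C. V. Coffman, Arch. Rational Mech. Anal. **46**, 81 (1972); M. K. Kwong, *ibid.* **105**, 243 (1989).

[11] D. G. Aronson, Ann. Scuola Norm. Sup. Pisa **22**, 607 (1968); O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968).

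[12] J. B. Keller, Comm. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[13] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).
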